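\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\NE}{\overline{NE}}
\newcommand{\Xinf}{X_{-\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Vanishing and cone theorems]{Vanishing theorems and the cone theorem
for quasi-log varieties without mixed Hodge structures}
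\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ambro--Fujino injectivity, torsion-free, and
vanishing theorems for normal crossing pairs. It replaces mixed Hodge theory
by the classical identity $H^{0,q}=\overline{H^{q,0}}$. We then obtain the cone
and contraction theorems for quasi-log varieties, and so for log canonical
pairs, from one base point free theorem with real coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ambro \cite{Am1} and Fujino \cite{F1} built the minimal model program for log
canonical pairs in two layers. The first extends Koll\'ar's cohomological
theorems to normal crossing pairs. The second derives the cone and contraction
theorems for quasi-log varieties. This paper gives short proofs of both.

\begin{thm}[{cf.~\cite[Theorems 2.2, 2.53, 2.54]{F1}}]\label{main}
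Let $(Y,\Delta)$ be a normal crossing pair, with $\Delta$ a boundary
$\R$-divisor. Let $f\colon Y\to X$ be proper, let $L$ be a Cartier divisor on
$Y$, and put $H=L-(K_Y+\Delta)$. The following hold for every $q$.
\begin{itemize}
\item[(i)] Suppose that $H$ is semi-ample and $tH\sim_\R D+D'$, where $t>0$,
$D$ is Cartier, $D'$ is $\R$-Cartier, and both are effective and permissible.
Then $R^qf_*\cO_Y(L)\to R^qf_*\cO_Y(L+D)$ is injective.
\item[(ii)] If $H$ is $f$-semi-ample, then the support of any non-zero local
section of $R^qf_*\cO_Y(L)$ contains the image of a stratum of $(Y,\Delta)$.
\item[(iii)] If $\pi\colon X\to V$ is projective and $H\sim_\R f^*H'$ with $H'$
$\pi$-ample, then $R^p\pi_*R^qf_*\cO_Y(L)=0$ for $p>0$.
\end{itemize}
\end{thm}

In \cite{F1}, $Y$ is also required to be a divisor on a smooth variety, and
$X$ is a point in (i).

Now let $[X,\omega]$ be a quasi-log pair with non-qlc locus $\Xinf$
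(Definition \ref{qlog}), and let $\pi\colon X\to S$ be projective. Write $\NE$
for $\NE(X/S)$, and $\NE_{-\infty}$ for the image in it of $\NE(\Xinf/S)$. An
extremal face $F$ is \emph{relatively ample at infinity} if
$F\cap\NE_{-\infty}=0$. It is \emph{rational} if $F=\NE\cap H^\perp$ for a
$\pi$-nef line bundle $H$. It is \emph{contractible at infinity} if such an $H$
can be chosen $\pi$-semi-ample on $\Xinf$.

\begin{thm}[{cf.~\cite[Theorems 3.3, 3.74, 3.75]{F1}}]\label{cone}
Let $R_j$ be the $\omega$-negative extremal rays of $\NE$ that are rational and
relatively ample at infinity.
\begin{enumerate}
\item $\NE=\NE_{\omega\ge0}+\NE_{-\infty}+\sum R_j$.
\item If $H$ is a $\pi$-ample $\R$-divisor, only finitely many $R_j$ are
$(\omega+H)$-negative.
\item An $\omega$-negative extremal face that is relatively ample at infinity
is rational, hence contractible at infinity.
\item If an $\omega$-negative extremal face $F$ is contractible at infinity,
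there is a morphism $\varphi\colon X\to V$ of projective $S$-schemes, with
$\varphi_*\cO_X=\cO_V$, that contracts exactly the curves with class in $F$. A
line bundle $N$ comes from $V$ if and only if it has degree zero on these curves
and $mN|_{\Xinf}$ is $\varphi$-generated for all $m\gg0$.
\item Each $R_j$ is spanned by a rational curve $C_j$ with
$0<-\omega\cdot C_j\le2\dim X$.
\end{enumerate}
\end{thm}

For a log canonical pair $(X,B)$, take $\omega=K_X+B$ and $\Xinf=\emptyset$.

\begin{rem}
The condition on $mN|_{\Xinf}$ in (4) is automatic when $F$ is relatively ample
at infinity. It is used, though not stated, in \cite[Theorem 3.74 (3)]{F1}, and
it cannot be dropped. Indeed, let $X\to S$ be the blow-up of the vertex of the
cone over a smooth plane cubic $E$, and let $\omega=K_X+2E$. A line bundle whose
restriction to $E$ is non-trivial of degree zero does not descend.
\end{rem}

\subsection{The idea in a simple case}
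Let $Y=Y_1\cup Y_2$ be a projective simple normal crossing variety. On each of
$Y_1$, $Y_2$, and $Y_1\cap Y_2$, the conjugates of the holomorphic forms make up
a subcomplex of the de Rham complex, and this subcomplex maps
quasi-isomorphically to the Dolbeault complex of $\cO$. Restriction preserves
these subcomplexes. Taking Mayer--Vietoris complexes, we get a section of
$H^q(Y,\C)\to H^q(Y,\cO_Y)$. Surjectivity of this kind is what mixed Hodge
theory supplies in the usual proof.

The argument works for any finite complex of smooth proper varieties, whether or
not they glue to a normal crossing variety. So we may resolve and compactify the
strata one at a time, and never have to modify $Y$ itself.

For Theorem \ref{cone} we reverse the usual order. We first prove the base point
free theorem for $\R$-divisors. It applies directly to a real supporting
function of a ray, so no separate rationality theorem is needed.

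\subsection{Earlier work}
Theorem \ref{main} goes back to Koll\'ar \cite{Ko1}, Kawamata \cite{Ka1}, and
Esnault--Viehweg \cite{EV}. The proofs in \cite{F1,F3,F4} use mixed Hodge
structures on cohomology with compact support, together with resolutions and
compactifications of reducible pairs. The direct treatment of normal pairs in
\cite{F2} also rests on mixed Hodge theory. Ambro \cite{Am3} treats non-embedded
normal crossing pairs with rational coefficients by reducing to the log smooth
theorem, which depends on Deligne's logarithmic degeneration; see also
\cite{Mu}. Other approaches use mixed Hodge modules \cite{F6}, or harmonic
integrals and residues \cite{CCM}.

The base point free theorem for $\R$-divisors is usually deduced from the cone
theorem, as in \cite[Theorem 7.1]{HM} and \cite[Section 17]{F2}. Theorem
\ref{cone} (5) is proved for log canonical pairs in \cite{F1} with the existence
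of minimal models, and in general in \cite[Theorem 1.13]{F5} with variations of
mixed Hodge structure.

Several ideas below are borrowed. Shifting the residues of a logarithmic
connection is the method of \cite{EV}. Fiber powers of the normalization appear
in \cite{Ka1,Am3}, and termwise compactification in \cite{D2}. Our use of
conjugate forms is in the spirit of the classical degeneration arguments for the
Mayer--Vietoris spectral sequence; see \cite{Fr,Ba}. The passage from (i) to
(ii) and (iii) is Koll\'ar's, and the proof of adjunction is Ambro's. Cutting
down centers is the Kawamata--Shokurov method. It is combined with Diophantine
approximation in the classical rationality theorem \cite[\S3.4]{KM} and in
\cite{Am2}. The index bound in Section \ref{cone-sec} follows Fujita \cite{Ft}.
Section \ref{length-sec} is Kawamata's argument \cite{Ka2}, with \'etale
neighborhoods in place of analytic ones.

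\subsection{Plan}
Section \ref{van-sec} proves Theorem \ref{main}. Section \ref{qlog-sec} gives
the two operations on quasi-log pairs that we need, and Section \ref{fund-sec}
proves Theorem \ref{cone}. Section \ref{review} compares the proofs with those
of \cite{F1}. The supplementary results of \cite{F1}, such as the nef and log
big variants, are not treated.

\subsection{Conventions and quoted results}
Schemes are separated and of finite type over $\C$. We treat Cartier divisors
as line bundles when their support does not matter, and $\sim_\R$ is equality in
$\Pic\otimes\R$. A class is \emph{semi-ample} if it is a positive real
combination of globally generated line bundles, and similarly over a base.

We use resolution of singularities, Nagata compactification, GAGA, Grothendieck
duality, and Kleiman's criterion. We also use four classical facts.
\begin{itemize}
\item[(A)] On a smooth proper variety $Z$, holomorphic forms are closed, and
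$\overline{H^0(Z,\Omega^q_Z)}\to H^q(Z,\C)\to H^q(Z,\cO_Z)$ is bijective. (Both
ends are birational invariants, so this follows from the projective case.)
\item[(B)] Let $E$ be a simple normal crossing divisor on such a $Z$. Let $\cV$
be a line bundle with an integrable connection $\nabla$, logarithmic along $E$,
none of whose residues is a positive integer. Then restriction identifies the
hypercohomology of $\DR(\cV)=\Omega_Z^\bullet(\log E)\otimes\cV$ with
$H^*(Z\setminus E,\ker\nabla)$ \cite[II.6.10]{D1}.
\item[(C)] A normal cyclic cover of $Z$, \'etale outside $E$, has quotient
singularities, and these are rational \cite[3.24]{EV}, \cite[5.15]{KM}.
\item[(D)] Let $\mu\colon Z\to W$ be a proper birational morphism of smooth
varieties. Let $B$ be a normal crossing $\Q$-divisor on $W$ with coefficients in
$[0,1)$, such that $\mu^*B$ has simple normal crossing support. Then
$\cO_W\simeq R\mu_*\cO_Z(\lfloor\mu^*B\rfloor)$. This is dual to
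$R\mu_*\cO_Z(K_Z-\lfloor\mu^*B\rfloor)\simeq\omega_W$, a case of
Kawamata--Viehweg vanishing \cite[1-2-3]{KMM}.
\end{itemize}

\section{Injectivity and vanishing theorems}\label{van-sec}

\subsection{Preliminaries}
An $n$-dimensional \emph{normal crossing pair} $(Y,\Delta)$ is formally given,
at each closed point, by
\[
Y=\{x_0\cdots x_k=0\}\subset\mathbb A^{n+1},\qquad
\Delta=\sum_{i>k}\delta_i\{x_i=0\}|_Y .
\]
Consider the intersections of one or more branches $\{x_i=0\}$, $i\le k$, with
any number of the $\{x_i=0\}$ having $\delta_i=1$. The \emph{strata} are the
irreducible closed subsets of $Y$ whose formal branches are of this form. A
divisor is \emph{permissible} if its support contains no stratum.

By Bertini's theorem, a semi-ample class is represented by a combination of
general members of free linear systems, with coefficients in $(0,1)$. Such a
\emph{general representative} is permissible. Adding it to $\Delta$ gives a
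normal crossing pair with the same strata.

A \emph{complex of varieties} $W_\bullet$ is a sequence $W_0,W_1,\dots$ of
finite disjoint unions of varieties, with formal integer combinations
$\partial\colon W_p\to W_{p-1}$ of morphisms between components, such that
$\partial^2=0$. A contravariant functor with values in complexes is applied to
$W_\bullet$ by taking the total complex. For sheaves with pull-back maps, we
compute $R\Gamma$ and higher direct images by Godement resolutions, which are
functorial.

Suppose $\Delta$ is a boundary, and put $S=\lfloor\Delta\rfloor$ and
$B=\{\Delta\}$. Let $Y^\nu$ and $S^\nu$ be the normalizations. Let $W_p$ be the
$(p+1)$-fold fiber power of $Y^\nu\sqcup S^\nu$ over $Y$, with the fiber power
of $S^\nu$ removed. Let $\partial$ be the alternating sum of the projections,
omitting those that land in the removed part.

\begin{lem}\label{nerve}
Each component $W$ of $W_p$ is smooth and maps finitely onto a stratum. The
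pull-back $B_W$ of $B$ is a normal crossing divisor with coefficients in
$[0,1)$. The sequence of sheaves on $Y$
\[
0\to\cO_Y(-S)\to\cO_{W_0}\to\cO_{W_1}\to\cdots
\]
is exact.
\end{lem}

\begin{proof}
Complete at a closed point. Then $Y^\nu\sqcup S^\nu$ is the disjoint union of
the branches of $Y$ and of $S$, which are coordinate subspaces. So $W_p$ is a
disjoint union of their intersections. This gives the first two assertions.

The complex $\cO_{W_\bullet}$ is a product of complexes indexed by monomials
$x^\alpha$. Take the simplex whose vertices are the branches on which
$x^\alpha\ne0$, and its face spanned by the branches of $S$. The factor of
$x^\alpha$ is the complex of ordered cochains of the simplex relative to that
face. It is acyclic unless the simplex is non-empty and the face is empty, in
which case its cohomology is $\C$ in degree $0$. This happens exactly when
$x^\alpha$ is a non-zero element of the ideal of $S$.
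\end{proof}

\subsection{The fundamental surjectivity}
Fix a scheme $Y^\circ$, a line bundle $\cM$ on it, and a nowhere vanishing
section $s$ of $\cM^m$. A \emph{model} is a smooth proper variety $Z$ with a
simple normal crossing divisor $E$ and a morphism from $U=Z\setminus E$ to
$Y^\circ$. A morphism of models $Z'\to Z$ is required to map $U'$ to $U$ over
$Y^\circ$.

Let $\cV_Z$ be the sheaf on $Z$ of those rational sections $u$ of $\cM^{-1}$ for
which the function $u^ms$ is regular. It is a line bundle extending
$\cM^{-1}|_U$, since for any rational section $u_0\ne0$ we have
\begin{equation}\label{ext}
\cV_Z=\cO_Z\bigl(\lfloor\tfrac1m\dv(u_0^ms)\rfloor\bigr)\,u_0 .
\end{equation}
It carries the integrable logarithmic connection
$\nabla u=\frac1m\,d\log(u^ms)\otimes u$. The residues are the fractional parts
of the coefficients of $\frac1m\dv(u_0^ms)$. By definition, sections of $\cV$
pull back along morphisms of models, compatibly with $\nabla$.

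\begin{prop}\label{key}
Let $Z_\bullet$ be a finite complex of models. On each component $Z$, let $D_Z$
be an effective divisor supported on components of $E$ with non-zero residue.
Assume that the $D_Z$ are compatible with pull-back along the morphisms in
$\partial$. Then
\[
H^q(Z_\bullet,\cV(-D))\to H^q(Z_\bullet,\cV)
\]
is surjective for all $q$.
\end{prop}

\begin{proof}
For a model $Z$, let $\widetilde U\to U$ be the \'etale $\mu_m$-cover
$\{u^ms=1\}\subset\cM^{-1}$. Let $\widetilde Z$ be an equivariant log resolution
of the normalization of $Z$ in $\widetilde U$, with boundary
$\widetilde E=\widetilde Z\setminus\widetilde U$. The tautological section of
$\cM^{-1}$ on $\widetilde U$ is flat. It identifies the complex $A^\bullet(U)$
of smooth $\cM^{-1}$-valued forms on $U$ with one eigenspace of the de Rham
complex of $\widetilde U$. We mark this eigenspace by a subscript $\chi$.

If $u$ corresponds to the function $\phi$ on $\widetilde U$, then
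$\phi^m=u^ms$. So $\cV_Z$ is the $\chi$-part of the direct image of
$\cO_{\widetilde Z}$, and (C) gives
\begin{equation}\label{eigen}
H^q(Z,\cV_Z)=H^q(\widetilde Z,\cO_{\widetilde Z})_\chi .
\end{equation}

Put $\Lambda^q(Z)=\bigl(\overline{H^0(\widetilde Z,\Omega^q)}\bigr)_\chi$. This
defines a subcomplex of $A^\bullet(U)$ with zero differential. It is functorial
in $Z$, because holomorphic forms pull back along rational maps of smooth proper
varieties. With $j\colon U\to Z$ the inclusion and $\mathcal A^\bullet$ the
sheaf version of $A^\bullet$, we thus have natural maps of complexes
\[
\Lambda^\bullet(Z)\longrightarrow R\Gamma(Z,j_*\mathcal A^\bullet)
\xleftarrow{\ \sim\ }R\Gamma(Z,\DR(\cV))\longrightarrow R\Gamma(Z,\cV).
\]
The middle one is a quasi-isomorphism by (B). Let $\theta$ be the resulting map
on cohomology from the left end to the right end. Under \eqref{eigen}, $\theta$
is the $\chi$-part of
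\[
\overline{H^0(\widetilde Z,\Omega^q)}\to H^q(\widetilde Z,\C)\to
\mathbb H^q(\widetilde Z,\Omega^\bullet(\log\widetilde E))\to
H^q(\widetilde Z,\cO_{\widetilde Z}).
\]
So $\theta$ is bijective by (A).

Now apply the same four functors to $Z_\bullet$. The maps between them respect
the filtration by the degree $p$ in $Z_\bullet$. By the five lemma and induction
on the length of $Z_\bullet$, the middle map is still a quasi-isomorphism, and
then $\theta$ is still bijective. Hence
$\mathbb H^q(Z_\bullet,\DR(\cV))\to H^q(Z_\bullet,\cV)$ is surjective.

No residue of $\cV(-D)$ is a positive integer. So, by (B) and the five lemma,
\[
\mathbb H^q(Z_\bullet,\DR(\cV(-D)))\simeq\mathbb H^q(Z_\bullet,\DR(\cV)).
\]
The surjection just found therefore factors through $H^q(Z_\bullet,\cV(-D))$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of {\rm(i)}]
The assertion is local on $X$, and an affine $X$ embeds in an affine space. So
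we may assume $X=\mathbb A^a$. Put $\cM=\cO_Y(L-K_Y-S)$ and $n=\dim Y$.

\smallskip\noindent\textbf{Step 1} (Rational coefficients).
Write $B=\sum b_jB_j$ with $B_j$ reduced and Cartier, and $H\sim_\R\sum h_kH_k$
with $H_k$ free. Write $\frac1t(D+D')=d_0D+\sum d_iD_i$ with $D_i$ effective,
Cartier, and permissible. The last expression exists because effectivity and
permissibility are rational linear conditions. All the coefficients are
positive, and
\[
\cM\sim_\R\sum b_jB_j+\sum h_kH_k,\qquad \sum h_kH_k\sim_\R d_0D+\sum d_iD_i .
\]
These are rational linear equations in the coefficients, so we may pass to a
nearby rational solution. Enlarging $D$ only strengthens the assertion, so we
replace $D$ by a sufficiently divisible multiple of $d_0D+\sum d_iD_i$. Now
$\cO_Y(D)$ is globally generated, and there is a section
\[
s\in H^0(Y,\cM^m),\qquad \dv(s)=m(B+cD),
\]
where $c>0$, and $mB$ and $mc$ are integral.

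Choose a morphism $Y\to\PP^b$ under which $D$ is the pull-back of a hyperplane.
Together with $f$, it gives $Y\to P=\PP^a\times\PP^b$. Let $D_P$ be the
pull-back to $P$ of that hyperplane, and $A_P$ that of the hyperplane at infinity
in $\PP^a$. Put $Y^\circ=Y\setminus\Supp(B+D)$.

\smallskip\noindent\textbf{Step 2} (Compactifying the strata).
Truncate the complex of Lemma \ref{nerve} at some $r>2n$. For a component $W$,
let $U\subset W$ be the preimage of $Y^\circ$. It is dense, because $B+D$ is
permissible. Fix a compactification $\overline W$ of $W$.

We construct models $Z\supset U$ by induction on $p$. The variety $U$ maps to
$\overline W$, to $P$, and, by the projections, to models already constructed in
degree $p-1$. Take the closure of the graph of all these maps. Let $Z$ be a log
resolution of it that is an isomorphism over $U$. Identities between the
projections hold on $U$, hence on $Z$. So we obtain a finite complex of models
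$Z_\bullet$ over $P$.

Let $D_Z$ and $A_Z$ be the pull-backs of $D_P$ and $A_P$. Let $\cF_Z$ be the
sheaf of rational sections $u$ of $\cM^{-1}$ with $u^ms\in\cO_Z(-mcD_Z)$. Its
sections pull back along the morphisms in $\partial$, and
\[
\cF_Z=\cO_Z(\lfloor\Xi_Z\rfloor)\,u_0,\qquad \Xi_Z=\tfrac1m\dv(u_0^ms)-cD_Z .
\]
Let $G'\to G$ be the morphism in $D^b_{\rm coh}(\PP^a)$ obtained by pushing
forward $\cF(-D)\to\cF$ from $Z_\bullet$.

Since $W\to\mathbb A^a$ is proper, the part of $Z$ over $\mathbb A^a$ is the
preimage of $W\subset\overline W$. Let $\mu$ be its morphism to $W$. On this
part, $\cF_Z=\mu^*\cM^{-1}(\lfloor\mu^*B_W\rfloor)$. So (D) identifies $G'\to G$
over $\mathbb A^a$ with
\begin{equation}\label{affine}
Rf_*(\cM^{-1}(-D)\otimes\cC)\to Rf_*(\cM^{-1}\otimes\cC),\qquad
\cC=[\cO_{W_0}\to\dots\to\cO_{W_r}].
\end{equation}

\smallskip\noindent\textbf{Step 3} (Perturbing the residues).
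We claim that
\begin{equation}\label{surj}
\mathbb H^i(\PP^a,G'(-k))\to\mathbb H^i(\PP^a,G(-k))
\text{ is surjective for all $i$ and all $k\ge1$.}
\end{equation}
Choose a rational $\eps\in(0,c)$ such that all the $\eps D_Z$ have coefficients
less than $1/m$. Choose $l\ge2$ with $l\eps\in\mathbb Z$. Let $\Gamma$ be a
general member of the free system $|ml((c-\eps)D_P+kA_P)|$. Let $\psi$ be a
rational function on $P$ with divisor $\Gamma-ml((c-\eps)D_P+kA_P)$.

By Bertini's theorem, $Z_\bullet$ is a complex of models over
$Y^\circ\setminus\Gamma$, with boundaries $E+\Gamma_Z$. The section $s'=s^l\psi$
trivializes $\cM^{ml}$ there, and
\[
\tfrac1{ml}\dv(u_0^{ml}s')=\Xi_Z+\eps D_Z+\tfrac1{ml}\Gamma_Z-kA_Z .
\]
The divisor $m\Xi_Z$ is integral. So the right side has round-down
$\lfloor\Xi_Z\rfloor-kA_Z$, and its coefficient along each component of $D_Z$ is
not an integer. By \eqref{ext}, the line bundle $\cV_Z$ attached to $s'$ is
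$\cF_Z(-kA_Z)$, with non-zero residues along $D_Z$. Proposition \ref{key} gives
\eqref{surj}.

\smallskip\noindent\textbf{Step 4} (Duality).
Let $(\cdot)^\vee$ denote the Grothendieck dual on $\PP^a$. By \eqref{surj}, the
maps $\mathbb H^i(G^\vee(k))\to\mathbb H^i((G')^\vee(k))$ are injective. Taking
$k\gg0$ and using Serre's theorems, we see that $G^\vee\to(G')^\vee$ is injective
on all cohomology sheaves. By \eqref{affine} and duality for $f$, the maps
\[
R^qf_*R\mathcal Hom(\cC,\omega_Y\otimes\cM)\to
R^qf_*R\mathcal Hom(\cC,\omega_Y\otimes\cM(D))
\]
are injective. The cohomology of $\cC$ is $\cO_Y(-S)$ in degree $0$ and one more
coherent sheaf in degree $r$. As $Y$ is Gorenstein of dimension $n$, the latter
contributes only in degrees at most $2n-r<0$. So for $q\ge0$ the displayed map
is $R^qf_*\cO_Y(L)\to R^qf_*\cO_Y(L+D)$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We may assume that $X$ is affine, so that $H$ is semi-ample, and that the given
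section $\xi$ is global. Suppose its support contains the image of no stratum.
By prime avoidance, some function $g$ on $X$ kills $\xi$ and vanishes identically
on none of these images. Apply (i) with $D=\dv(f^*g)\sim0$ and with $D'$ a
general representative of $H$. It says that multiplication by $g$ is injective,
so $\xi=0$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
We may assume that $V$ is affine, and we use induction on $\dim Y$. Put
$\mathcal R^q=R^qf_*\cO_Y(L)$. Let $A$ be a general very ample divisor on $X$, so
positive that the sheaves $\mathcal R^q(A)$ have no higher cohomology. Put
$Y_1=f^*A$. As $A$ avoids the associated points of all the $\mathcal R^q$, we
have exact sequences
\[
0\to\mathcal R^q\to\mathcal R^q(A)\to R^qf_*\cO_{Y_1}(L+Y_1)\to0 .
\]
By adjunction, the induction hypothesis for $(Y_1,\Delta|_{Y_1})$ applies to the
last term. Hence $H^p(X,\mathcal R^q)=0$ for $p\ge2$. Consider
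\[
H^1(X,\mathcal R^q)\to H^{q+1}(Y,\cO_Y(L))\to H^{q+1}(Y,\cO_Y(L+Y_1)).
\]
The Leray spectral sequence now gives the first map and shows that it is
injective. The second is injective by (i) for $\pi\circ f$, since $tH'-A$ is
ample for $t\gg0$. The composite factors through $H^1(X,\mathcal R^q(A))=0$. So
$H^1(X,\mathcal R^q)=0$.
\end{proof}

\section{Quasi-log varieties}\label{qlog-sec}

\subsection{Definition}
Let $Y$ be a simple normal crossing divisor on a smooth variety $M$. Let $D$ be
an $\R$-divisor on $M$, without components in $Y$, such that $Y+D$ has simple
normal crossing support. Put
\[
B=D|_Y,\qquad \Delta=B^{=1}+\{B\},\qquad
J=\cO_Y(B^{=1}-\lfloor B\rfloor)=\cO_Y(\lceil-B^{<1}\rceil-\lfloor B^{>1}\rfloor).
\]

\begin{defn}\label{qlog}
A \emph{quasi-log pair} $[X,\omega]$ consists of a scheme $X$, a class
$\omega\in\Pic(X)\otimes\R$, a closed subscheme $\Xinf$ with ideal $I$, and a
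proper morphism $f\colon(Y,B)\to X$ from a pair as above, such that
\begin{enumerate}
\item $f^*\omega-(K_Y+B)$ is semi-ample, and
\item pull-back of functions induces an isomorphism $I\simeq f_*J$.
\end{enumerate}
A \emph{center} is the image of a stratum of $(Y,B)$, provided that this image
is not contained in $\Xinf$.
\end{defn}

In \cite[Definition 3.29]{F1} the class in (1) is zero. We allow it to be
semi-ample so that it can absorb moving parts of linear systems. A log canonical
pair becomes a quasi-log pair by taking a log resolution $Y$ and
$M=Y\times\mathbb A^1$.

Over $X\setminus\Xinf$, condition (2) shows that $f$ is surjective and that $B$
has coefficients at most $1$. For a line bundle $N$ on $X$, condition (1) gives
\begin{equation}\label{adjoint}
J+f^*N-(K_Y+\Delta)\sim_\R f^*(N-\omega)+(\text{semi-ample}).
\end{equation}
When applying Theorem \ref{main}, we add a general representative of the last
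term to $\Delta$.

\subsection{Adjunction and vanishing}

\begin{thm}[{cf.~\cite[Theorem 4.4]{Am1}}]\label{adj}
Let $[X,\omega]$ be a quasi-log pair, projective over an affine scheme. Let $N$
be a line bundle with $N-\omega$ ample. Then $H^i(X,I\otimes N)=0$ for $i>0$.

If $C$ is a center disjoint from $\Xinf$, then $[C,\omega|_C]$ is a quasi-log
pair with empty non-qlc locus, and $H^0(X,N)\to H^0(C,N)$ is surjective.
\end{thm}

\begin{proof}
The first assertion follows from \eqref{adjoint} and Theorem \ref{main} (iii).

Call a stratum \emph{bad} if it maps into $C$ but lies in no component of $Y$
that maps into $C$. Let $\sigma$ be the blow-up of $M$ along a bad stratum $W$,
with exceptional divisor $E$. Put $Y^+=(\sigma^*Y)_{\rm red}$, and let $D^+$ be
the strict transform of $D$. Then $K_M+Y+D$ and $J$ pull back to the
corresponding objects for $(Y^+,D^+)$. We have $\sigma^*Y=Y^+ +eE$ with
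$0\le e<\operatorname{codim}_MW$. Hence $R\sigma_*\cO(-Y^+)=\cO_M(-Y)$, and so
$\sigma_*\cO_{Y^+}=\cO_Y$. Thus we may replace $Y$ by $Y^+$, and the centers do
not change. Strata inside $E$ are not bad, and the others are strict transforms.
So the number of bad strata drops, and we may assume that there are none.

Let $Y'$ be the union of the components of $Y$ that map into $C$, and let $Y''$
be the union of the others. Put $J''=J|_{Y''}(-Y')$, so that
\[
0\to J''\to J\to J|_{Y'}\to0
\]
is exact. The line bundle $J''$ satisfies \eqref{adjoint} on
$(Y'',\Delta|_{Y''})$, and no stratum of this pair maps into $C$. By Theorem
\ref{main} (ii), the connecting map $f_*(J|_{Y'})\to R^1f_*J''$ is zero. Hence
$I\to f_*(J|_{Y'})$ is surjective. Near $C$ we have $I=\cO_X$, and the kernel is
the ideal of $C$, because $Y'$ is reduced and maps onto $C$. So
$f_*(J|_{Y'})=\cO_C$. This says that $(Y',(D+Y'')|_{Y'})\to C$ is the required
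quasi-log structure. Finally $H^1(X,f_*J''\otimes N)=0$ by Theorem \ref{main}
(iii), which gives the surjectivity.
\end{proof}

\subsection{Creating centers}

\begin{lem}\label{create}
For each quasi-log pair $[X,\omega]$ there is a positive integer $\kappa$ with
the following property. Let $\mathfrak a$ be the base ideal of a space of
sections of a line bundle $N$, and let $T$ be its zero set. Suppose that
$T\cap\Xinf=\emptyset$, and that $\mathfrak a\subset\mathfrak m_x^\mu$ for some
closed point $x$ and some $\mu\ge1$. Then, for some $c\in[0,\kappa/\mu]$, there
is a quasi-log structure on $[X,\omega+cN]$ with the same non-qlc locus and with
a center contained in $T$.
\end{lem}

\begin{proof}
If $T$ contains a center, take $c=0$. Otherwise $f^{-1}(T)$ contains no stratum.
View the zero scheme of $\mathfrak a\cO_Y$ as a subscheme of $M$. Take a log
resolution $\sigma\colon M'\to M$ of this subscheme and of $Y+D$ that is an
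isomorphism outside $f^{-1}(T)$. The subscheme pulls back to a divisor $G$. Let
$Y'$ be the strict transform of $Y$, and write
\[
K_{M'}+Y'+D'=\sigma^*(K_M+Y+D).
\]
Near $f^{-1}(T)$ the coefficients of $D$ are at most $1$. So the same holds for
$D'$ along $G$. Let $c\ge0$ be maximal such that every component of $G$ meeting
$Y'$ has coefficient at most $1$ in $D'+cG$. Put $B'=(D'+cG)|_{Y'}$. Then some
stratum of $(Y',B')$ maps into $T$.

Condition (1) holds for $\omega+cN$, because $\sigma^*f^*N-G$ is globally
generated on $Y'$. Condition (2) needs checking only near $T$. There $B'\le1$,
so the new sheaf $J'$ contains $\cO_{Y'}$. The map $Y'\to Y$ is an isomorphism
over the generic points of all strata, hence over the complement of a closed
subset of codimension at least two. On that complement $B'\ge B$, so
$J'\subset J$. Since $Y$ is $S_2$, we get $\sigma_*J'\subset J$. Thus
$\cO_X\subset f_*\sigma_*J'\subset f_*J=\cO_X$ near $T$, as required.

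To bound $c$, take a closed point $w\in f^{-1}(x)$ and a component $Y_1$ of $Y$
through $w$. Write $K_{Y_1}+\Theta=(K_Y+B)|_{Y_1}$. Computing on the strict
transform of $Y_1$, we see that $(Y_1,\Theta,\mathfrak a^c)$ is sub log canonical
at $w$. Blowing up $w$ gives $c\mu+\mult_w\Theta\le\dim Y$. So any integer
$\kappa>\dim Y+\sum|d_i|$ works, where the $d_i$ are the coefficients of $D$.
\end{proof}

\section{Fundamental theorems}\label{fund-sec}

Throughout this section, $[X,\omega]$ is a quasi-log pair and
$\pi\colon X\to S$ is projective. Nef and ample are meant relative to $S$.

\subsection{Base point freeness with real coefficients}
Fix a nef class $L\in\Pic(X)\otimes\R$. Call a class $\omega'$ \emph{admissible}
if $bL-\omega'$ is ample for some $b$, and hence for all large $b$.

A \emph{frame} is a list of line bundles $N_1,\dots,N_r$ with $L=\sum a_iN_i$,
where the $a_i$ are positive and linearly independent over $\Q$. Frames exist:
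expand the coefficients of $L$ in a positive $\Q$-basis and clear denominators.
Given a frame, we call a line bundle $N=\sum n_iN_i$ \emph{$\eps$-close} if there
is a $t>1/\eps$ with $|n_i-ta_i|<\eps$ for all $i$. A statement holds \emph{for
close $N$} if it holds for all $\eps$-close $N$ once $\eps$ is small enough.

\begin{lem}\label{frame}
Fix a frame.
\begin{itemize}
\item[(a)] For every $\eps>0$ there is another frame whose members are
$\eps$-close and have all $n_i>0$. We call it a \emph{refinement}.
\item[(b)] Let $\omega$ be admissible and $\kappa>0$. For close $N$, the class
$N-\omega$ is ample, and $\omega+cN$ is admissible for all $c\in[0,\kappa]$.
\item[(c)] If $L$ is semi-ample on a locally closed subscheme, then so are all
close $N$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $\mathbf a=(a_i)$. By Kronecker's theorem, the vectors
$\mathbf n-t\mathbf a$ with $\mathbf n\in\mathbb Z^r$ and $t>1/\eps$ are dense in
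$\R^r$. So there are $\eps$-close vectors $\mathbf n_1,\dots,\mathbf n_r$ whose
images in $\R^r/\R\mathbf a$ are the vertices of a simplex with $0$ in its
interior. Their entries are positive when $\eps$ is small. Hence they form a
rational basis of $\R^r$ in which $\mathbf a$ has positive coordinates. These
coordinates are again independent over $\Q$.

(b) Let $bL-\omega$ be ample and put $e=N-tL$. For close $N$ we have $t>b$, and
$bL-\omega+\lambda e$ is ample for $-\kappa\le\lambda\le1$. Now use
\[
N-\omega=(t-b)L+(bL-\omega+e),\qquad (b+ct)L-(\omega+cN)=bL-\omega-ce .
\]

(c) On the subscheme, write $L=\sum h_kH_k$ with $h_k>0$ and $H_k$ free. The
solutions $(x,y)$ of $\sum x_iN_i=\sum y_kH_k$ form a rational subspace. Its
projection to $\R^r$ contains $\mathbf a$, so it is all of $\R^r$. Thus every
rational $x$ near $\mathbf a$ lifts to a rational solution with all $y_k>0$.
\end{proof}

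\begin{lem}[Non-vanishing]\label{nonvan}
Suppose that $S$ is affine and $\omega$ is admissible. Let $C$ be a center
disjoint from $\Xinf$. Then, for any frame, $C\not\subset\Bs|N|$ for close $N$.
\end{lem}

\begin{proof}
We use induction on $\dim C$. By Theorem \ref{adj} and Lemma \ref{frame} (b), we
may replace $X$ by $C$. So $X$ is integral of some dimension $d$, we have
$\Xinf=\emptyset$, and we must show that $H^0(X,N)\ne0$. By induction, this holds
if $X$ has an admissible quasi-log structure, with empty non-qlc locus, that has
a center other than $X$.

Suppose $\pi(X)$ is not a point. Take a function on $S$ that vanishes somewhere
on $\pi(X)$, but not everywhere. Lemma \ref{create}, applied to this section of
$\cO_X$, gives such a structure with the same $\omega$.

Suppose $X$ is projective and $L\not\equiv0$. Then $(bL-\omega)^d\to\infty$ as
$b\to\infty$. So there are $b$ and an ample $\Q$-class $A$ such that
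$bL-\omega-A$ is ample and $A^d>\kappa^d$, with $\kappa$ as in Lemma
\ref{create}. By a dimension count, for $k$ large and divisible, $kA$ has a
non-zero section vanishing to order at least $k\kappa$ at a smooth point. Lemma
\ref{create} gives a structure $\omega+ckA$, with $ck\le1$, that has a center in
the zero set of this section. It is admissible because $bL-\omega-ckA$ is ample.

Finally, suppose $X$ is projective and $L\equiv0$. Then $-\omega$ is ample. Each
$N_i$ is numerically trivial, because the $a_i$ are independent over $\Q$. By
Theorem \ref{adj} and the numerical invariance of $\chi$,
\[
h^0(X,N)=\chi(X,N)=\chi(X,\cO_X)=h^0(X,\cO_X)=1.\qedhere
\]
\end{proof}

\begin{thm}[Base point free theorem]\label{bpf}
Let $L\in\Pic(X)\otimes\R$ be nef, with $bL-\omega$ ample for some $b$.
\begin{itemize}
\item[(a)] If $L|_{\Xinf}$ is $\pi$-semi-ample, then $L$ is $\pi$-semi-ample.
\item[(b)] If $L$ is a line bundle and $mL|_{\Xinf}$ is $\pi$-generated for all
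$m\gg0$, then $mL$ is $\pi$-generated for all $m\gg0$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By Lemma \ref{frame} (a) and (c), the assertion is local on $S$, so let $S$
be affine. By the same two statements, there are frames whose members are
globally generated on $\Xinf$. Among them choose one for which the closed set
\[
T=\bigcup_i\Bs|N_i|
\]
is minimal. A refinement cannot enlarge $T$, so it leaves $T$ unchanged.

Let $\kappa$ be as in Lemma \ref{create}. After refining, each $N_i$ satisfies
the conclusions of Lemma \ref{frame} (b). Then $H^1(X,I\otimes N_i)=0$ by Theorem
\ref{adj}, so $T\cap\Xinf=\emptyset$. Suppose some $\Bs|N_i|$ is non-empty.
Lemma \ref{create} with $\mu=1$ gives an admissible structure $\omega+cN_i$ with
a center $C\subset T$. By Lemma \ref{nonvan}, there is a refinement none of whose
members has $C$ in its base locus. As $C$ is irreducible, this refinement makes
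$T$ smaller, a contradiction. So $T=\emptyset$.

(b) Again let $S$ be affine, and fix a prime $p$. Run the same argument using
only the one-member frames $p^lL$ with $l\gg0$; these are refined by increasing
$l$. It shows that some $p^lL$ is globally generated. Every large integer is a
non-negative combination of any given power of $2$ and any given power of $3$,
so we are done.
\end{proof}

\subsection{The cone and contraction theorems}\label{cone-sec}

\begin{proof}[Proof of Theorem {\rm\ref{cone} (1)--(4)}]
The cone $\NE$ has a compact cross-section. The subcone $\NE_{-\infty}$ is
closed, because an ample class is positive on $\NE(\Xinf/S)\setminus0$.

\smallskip\noindent\textbf{Step 1} (Contractions).
Let $F=\NE\cap L^\perp$ be $\omega$-negative, where $L$ is a nef real class that
is $\pi$-semi-ample on $\Xinf$. By Kleiman's criterion, $bL-\omega$ is ample for
$b\gg0$. By Theorem \ref{bpf} (a), $L=\sum a_iN_i$ with $a_i>0$ and with the
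$N_i$ $\pi$-generated. So the line bundle $\sum N_i$ also cuts out $F$. The Stein
factorization of its morphism is the contraction $\varphi\colon X\to V$ of $F$.
Any class that is positive on $F\setminus0$, such as $-\omega$, is
$\varphi$-ample.

If $N$ satisfies the two conditions in (4), then $mN$ is $\varphi$-generated for
all $m\gg0$, by Theorem \ref{bpf} (b) over $V$. It is also numerically trivial
over $V$, so it descends. Hence $N=(m+1)N-mN$ descends. The converse is clear,
and (4) is proved.

Now let $R$ be an $\omega$-negative ray, not contained in $\NE_{-\infty}$, that
is \emph{exposed}, that is, cut out by a nef real class. This class is ample on
$\Xinf$, so the above applies and $R$ is rational. Thus the $R_j$ are exactly
these exposed rays. The contraction of each is finite on $\Xinf$. It is not
finite on $X$, since the line bundle that defines it is not ample.

\smallskip\noindent\textbf{Step 2} (An index bound).
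Fix $R=R_j$ with contraction $\varphi$. Let $z$ be the primitive generator of $R$
in the lattice dual to $\Pic(X)/{\equiv}$. Choose a line bundle $A$ with
$A\cdot z=1$. We claim that
\begin{equation}\label{index}
-\omega\cdot z\le\dim X+1 .
\end{equation}
Let $d\ge1$ be the largest dimension of a fiber of $\varphi$. Let $E$ be a
$d$-dimensional component of a closed fiber, with its reduced structure. For an
integer $t<-\omega\cdot z$, the class $-tA-\omega$ is $\varphi$-ample. So
$R^d\varphi_*(I\otimes A^{-t})=0$ by Theorem \ref{adj}. The functor
$R^d\varphi_*$ is right exact on coherent sheaves, and the cokernel of
$I\to\cO_E$ has finite support. Hence $H^d(E,A^{-t})=0$, that is,
$H^0(E,\omega_E\otimes A^t)=0$, where $\omega_E$ is the dualizing sheaf.

For a resolution $\rho\colon E'\to E$, we have $\rho_*\omega_{E'}\subset\omega_E$.
By Theorem \ref{main} (iii), $h^0(E,\rho_*\omega_{E'}\otimes A^t)$ agrees for
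$t\ge1$ with a polynomial of degree $d$. It is therefore non-zero for some $t$
with $1\le t\le d+1$. This proves \eqref{index}.

If $R$ is $(\omega+H)$-negative, then $H\cdot z<\dim X+1$. Only finitely many
lattice points of $\NE$ satisfy this inequality, which proves (2).

\smallskip\noindent\textbf{Step 3} (Extremal rays).
A compact convex set is the convex hull of its extreme points. By Straszewicz's
theorem, each extreme point is a limit of exposed points
\cite[18.5.1, 18.6]{Ro}. Let $R$ be any $\omega$-negative extremal ray not
contained in $\NE_{-\infty}$. Choose an ample $H$ with $\omega+H$ negative on
$R$. All exposed rays near $R$ are among the finitely many
$(\omega+H)$-negative $R_j$. So $R$ is one of these, and (1) follows.

\smallskip\noindent\textbf{Step 4} (Faces).
Let $F$ be as in (3). Choose an ample $H$ with $\omega+H<0$ on $F\setminus0$. By
Step 3, $F$ is spanned by finitely many $R_j$, so $F^\perp$ is a rational
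subspace. Let $Q$ be the sum of $\NE_{\omega+H\ge0}$, of $\NE_{-\infty}$, and of
the finitely many $(\omega+H)$-negative $R_j$ not in $F$. Then $Q$ is closed and
$\NE=F+Q$. Since $F$ is a face, $Q$ meets the linear span of $F$ only in $0$.
By separation, the classes in $F^\perp$ that are positive on $Q\setminus0$ form a
non-empty open subset of $F^\perp$. A rational point of it is nef and cuts out
$F$. This proves (3).
\end{proof}

\begin{rem}
The rationality theorem \cite[Theorem 3.68]{F1} is a by-product. Suppose that
$a\omega$ is Cartier, that $H$ is ample and Cartier, and that for some $r>0$ the
class $H+r\omega$ is nef, not ample, and ample on $\Xinf$. Then it vanishes on
some $R_j$. So $r=(aH\cdot z)/(-a\omega\cdot z)$, and by \eqref{index} its
denominator is at most $a(\dim X+1)$.
\end{rem}

\subsection{Extremal rational curves}\label{length-sec}
Only here do we use the Miyaoka--Mori theorem \cite[II.5.8]{Ko2}. It says the
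following. Let $\bar C$ be a curve in the smooth locus of a projective variety
$\bar E$, with $K_{\bar E}\cdot\bar C<0$, and let $P$ be a nef $\R$-divisor. Then
$\bar E$ contains a rational curve of $P$-degree at most
$2\dim\bar E\cdot(P\cdot\bar C)/(-K_{\bar E}\cdot\bar C)$.

\begin{proof}[Proof of Theorem {\rm\ref{cone} (5)}]
Keep $\varphi$, $d$, and $E$ from Step 2. Shrink $V$ to an affine neighborhood of
$v=\varphi(E)$. Let $H$ be very ample on $X$, and let $X_1$ be the intersection
of $d-1$ general members of $|H|$. The fiber $\Phi$ of $X_1$ over $v$ has
dimension one and contains the integral curve $C=E\cap X_1$. The preimage
$\bar C$ of $C$ in the normalization $\bar E$ of $E$ is the normalization of $C$,
and it lies in the smooth locus of $\bar E$. Put $\omega_1=\omega+(d-1)H$. We
claim that
\[
\deg K_{\bar C}\le\omega_1\cdot C .
\]
By adjunction, this says $K_{\bar E}\cdot\bar C\le\omega\cdot C<0$. The
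Miyaoka--Mori theorem with $P=-\omega$ then gives a rational curve in $E$ of
$(-\omega)$-degree at most $2d$, as required.

Suppose the claim fails. Let $p$ be a general point of a curve in $\Phi$. A
general member of $|H|$ through $p$ cuts out a Cartier divisor on $X_1$ that is
transversal to this curve at $p$ and finite over a neighborhood of $v$. Over an
\'etale neighborhood of $v$, it has an open and closed part that meets $\Phi$
only at $p$. Take an integer combination of such parts. After an \'etale base
change, we get a line bundle $A$ on $X_1$ that pulls back to $K_{\bar C}$ on
$\bar C$ and has very large degree on the other curves in $\Phi$. Then
$A-\omega_1$ is ample on $\Phi$, hence over a neighborhood of $v$.

Put $Y_1=f^{-1}(X_1)$. Then $f_*(J|_{Y_1})=I\otimes\cO_{X_1}$, because at each
cut a general hyperplane avoids the associated points of the relevant $R^1f_*$.
Formula \eqref{adjoint} holds on $Y_1$ with $\omega_1$ in place of $\omega$.
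These facts, and the normal crossing condition, survive \'etale base change. So
Theorem \ref{main} (iii) gives $R^1\varphi_*(I\otimes A)=0$ near $v$. There the
fibers of $X_1$ have dimension at most one. As in Step 2, it follows that
$H^1(C,A)=0$. But this group surjects onto $H^1(\bar C,K_{\bar C})\ne0$, a
contradiction.
\end{proof}

\section{Comparison of the proofs}\label{review}

We end by listing the parts of \cite{F1} that each step replaces.
\begin{enumerate}
\item Proposition \ref{key} replaces the mixed Hodge complexes and
$E_1$-degenerations of \cite[Section 2.4]{F1}, and the gluing of cyclic covers.
Surjectivity does not pass formally from the strata to a complex built out of
them, but the bijectivity of $\theta$ does.
\item Lemma \ref{nerve} and termwise compactification replace the resolution and
compactification of reducible pairs and the auxiliary relative vanishing lemma
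\cite[Section 2.5]{F1}. They also make the reduction to simple normal crossings
\cite[Section 2.7]{F1} unnecessary.
\item Theorem \ref{bpf} replaces two separate inductions, for base point freeness
and for rationality. It treats real $\omega$ from the start.
\item The bound on extremal rational curves is deduced from vanishing and the
Miyaoka--Mori theorem, with no appeal to the existence of minimal models.
\end{enumerate}

\end{document}
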